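\documentclass[twocolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title{Guaranteed surface code analysis in subexponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finding the logical error rate of a distance $d$ surface code by direct simulation takes time exponential in $d$. We describe an unbiased estimator for minimum weight matching under circuit-level Pauli noise that provably reaches relative error $\epsilon$ in time $\exp[\Ot(d^{14/15})]/\epsilon^3$. The guarantee holds whenever the usual path counting bound on the logical error rate converges. This includes depolarizing noise of rate $10^{-3}$. It also includes arbitrarily asymmetric, site-dependent CNOT error models when no gate error rate exceeds $5\times10^{-4}$. If weights and logarithms of error rates may grow as a small power of $d$, the estimator remains subexponential, and we prove that the problem is then NP-hard.
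\end{abstract}

\maketitle

The surface code protects a logical qubit using only nearest-neighbor gates on a 2-D array, and its errors can be corrected by minimum weight perfect matching \cite{Dennis,Wang}. Choosing a code distance $d$ for a given device means predicting the logical error rate $p_L$ from the error models of its gates. Direct simulation, as performed by Autotune \cite{Autotune}, does this with controlled statistical error. However, it needs about $1/p_L$ runs, and below threshold this number is exponential in $d$.

Fowler's Polyestimate \cite{Poly} avoids that cost. It reduces the gate error models to three rates per error type, interpolates in a database of simulations with $d\le6$, and extrapolates in $d$. Its accuracy was tested empirically. It is good for depolarizing noise, but for one asymmetric CNOT error model the estimate is more than 100 times too high at $d=8$. Such models were left for future work.

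Many other methods are now available. Analytic formulas give the leading behavior at low error rates \cite{Asymptotic,Regev}, and path counting bounds the decay rate \cite{Dennis,Threshold,Aitchison} but leaves a factor exponential in $d$ undetermined. The splitting method \cite{BV,FailFast,Mullan,Haruna} works well in practice, but relies on Markov chains whose mixing times are unknown. One can also fit the failure fraction as a function of the number of faults \cite{FailFast,Scaler}, or stratify the samples \cite{Stratified}. For pure erasure noise, the network reliability algorithm of Ref.~\cite{FFG} gives a guarantee in polynomial time. For Pauli noise at realistic rates, we know of no published method that is proved to reach constant relative error in time $\exp[o(d)]$.

In this work, we give such a method (Theorem~\ref{main}). It uses the full error model of each gate, so CNOT asymmetry causes no bias. We simulate blocks of space-time separately, sort the samples of each block by a short summary, and recombine them. We also show that polynomial time is impossible for strongly inhomogeneous error models unless $\mathrm{NP}\subseteq\mathrm{BPP}$ (Theorem~\ref{hard}). The gain over direct simulation is asymptotic. Unlike Polyestimate, the method is neither instantaneous nor practical as it stands, and its guarantee does not extend to the threshold near 1\%. We report no numerical experiments.

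Several ingredients are borrowed. Shifted grids and portals come from Arora \cite{Arora}, and have recently been used to decode topological codes \cite{Gu}. Averaging over all combinations of independent samples is known as product-form estimation \cite{Kuntz}. Our count of summaries adapts an argument of R\'onyai, Babai and Ganapathy \cite{RBG}.

Section~\ref{models} defines the error models and states the main result. Section~\ref{sims} describes the estimator. Section~\ref{gap} proves two properties of the logical gap, and Section~\ref{summ} shows that the summaries are informative and few. Section~\ref{verify} combines these facts to bound the error. Section~\ref{asym} proves hardness, and Section~\ref{conc} concludes.

\section{Error models}
\label{models}

Matching treats $X$ and $Z$ errors separately, so we consider one type. We study a planar code for fewer than $2d$ rounds followed by a perfect round, and $p_L$ refers to the whole experiment.

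The \emph{detectors} are the points of a box in $\mathbb{Z}^3$, with first coordinate $x=1,\ldots,d-1$ and other sides at most $2d$. Distances use the maximum norm. Two \emph{terminals} $s$ and $t$ represent the boundaries at $x=0$ and $x=d$. Each detector next to a boundary is joined to that terminal, and all other edges join detectors at distance one. All edges parallel to an axis are present. We call these, and the terminal edges, \emph{axis edges}.

Faults occur independently at $O(d^3)$ locations. Each location is attached to a detector, and either does nothing or flips one edge within distance two of it. A CNOT is one location, with mutually exclusive outcomes $IX$, $XI$, $XX$ of arbitrary probability. We assume that each axis edge has a location of its own, which flips only that edge and does so with probability in $[\mu,1-\mu]$. Data qubit identity gates and measurements provide these locations.

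A configuration $\omega$ lists all outcomes. Let $E$ be the set of edges flipped an odd number of times, and $\bar E\supseteq E$ the set flipped at least once. Let $p_e$ be the sum over locations of the probability of flipping $e$. Distinct edges need distinct locations, so every edge set $F$ satisfies
\begin{equation}
\Pr(F\subseteq\bar E)\le\prod_{e\in F}p_e. \label{local}
\end{equation}

The decoder uses integer weights $1\le w_e\le W$. We add sets modulo two, and write $\partial M$ for the set of vertices, including terminals, of odd degree in the edge set $M$. A \emph{join} of $S$ is an edge set with $\partial M=S$. Its least possible weight $\tau(S)$ can be found by matching \cite{EJ}. The signed logical gap (see Ref.~\cite{Yoked}) is
\begin{equation}
\Delta=\tau(\partial E+\{s,t\})-\tau(\partial E).
\end{equation}
The decoder cannot tell these two vertex sets apart and chooses the cheaper one. We let a fair coin settle ties, so
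\[
p_L=\Pr(\Delta<0)+\tfrac12\Pr(\Delta=0).
\]

A \emph{strand} is a self-avoiding path with no terminal in its interior. For $\lambda>0$, put
\[
\beta_e=(1-p_e)e^{-\lambda w_e}+p_ee^{\lambda w_e}.
\]
The \emph{path counting condition}, with constants $\lambda$, $C$ and $\rho<1$, is that for all $n$,
\begin{equation}
\sum_{\text{strands }P,\ |P|=n}\ \prod_{e\in P}\beta_e\le Cd^3\rho^n. \label{pc}
\end{equation}
This is the hypothesis of the standard threshold proof \cite{Dennis}. It gives $p_L=O(d^3\rho^d)$, so direct simulation takes exponential time. Below, $\Ot$ hides powers of $\ln d$, and sampling a location has unit cost.

\begin{theorem}\label{main}
Fix $\lambda$, $C$ and $\rho<1$, and let $\Gamma=W+\ln(1/\mu)$. There is a randomized algorithm that, given any error model satisfying Eq.~\eqref{pc} and any $\epsilon\in(0,1)$, returns a number within $\epsilon p_L$ of $p_L$ with probability at least $3/4$. Its running time is
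\[
\exp[\Ot(\Gamma^3d^{14/15})]/\epsilon^3 .
\]
\end{theorem}

For fixed gate error models, $\Gamma$ is a constant. It remains to see which models satisfy Eq.~\eqref{pc}. It suffices that $\beta_e\le1$ on terminal edges and that, for a constant $\theta<1$, every detector $v$ obeys
\begin{equation}
\sum_{e\ni v}\frac{\beta_e}{1+\beta_e}\le\theta, \label{theta}
\end{equation}
where terminal edges are left out of the sum. Indeed, a path reaching $v$ along $e$ continues along some $f\ne e$, and
\[
\sum_{f\ni v,\,f\neq e}\frac{\beta_f}{1+\beta_f}\le\theta-\frac{\beta_e}{1+\beta_e}\le\frac{\theta}{1+\beta_e}.
\]
By induction, the $n$-edge paths through detectors with a given first edge contribute at most $\theta^n/(1-\theta)$. A strand has at most two terminal edges, and these affect only $C$.

The usual choice $2\lambda w_e=\ln[(1-p_e)/p_e]$ gives $\beta_e\le2\sqrt{p_e}$. Rounding these weights at a fixed precision, and capping them at a fixed $W$, changes each $\beta_e$ as little as we like. We may therefore test Eq.~\eqref{theta} using the concave increasing function $g(p)=2\sqrt p/(1+2\sqrt p)$.

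In the circuit of Ref.~\cite{Poly}, a detector has at most 12 edges \cite{Wang}. At most 46 gates can flip it: 22 CNOTs (or identities replacing them), 16 other identities, four Hadamards, two initializations and two measurements. If each gate fails with probability at most $5\times10^{-4}$, then concavity gives
\[
\theta\le12\,g(0.023/12)<0.97 .
\]
This holds however the probability is divided among Pauli errors, and however it varies from gate to gate.

For depolarizing noise of rate $p$, propagating each fault through the circuit gives Table~\ref{edges}. At $p=10^{-3}$, the sum of $g(p_e)$ at an interior detector is below $0.99$. A detector on a face of the box has at most nine edges to other detectors. Their total probability is at most $42(2p/3)+4p=32p$, and $9g(0.032/9)<0.97$. Theorem~\ref{main} therefore covers $p\le10^{-3}$.

\begin{table}
\begin{tabular}{c|c|c|c}
direction & CNOT outcomes & other gates & $15p_e/p$\\
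\hline
$(1,0,0)$ & 8 & $8p/3$ & 72\\
$(0,1,0)$ & 2 & $8p/3$ & 48\\
$(0,0,1)$ & 4 & $\le10p/3$ & $\le66$\\
$(0,1,1)$ & 4 & -- & 16\\
$(1,0,1)$ & 2 & -- & 8\\
$(1,1,1)$ & 2 & -- & 8
\end{tabular}
\caption{Interior edges for depolarizing noise, up to signs and exchange of the spatial axes. The last coordinate is time. Each CNOT outcome has probability $4p/15$. A detector has two edges of each kind.}\label{edges}
\end{table}

\section{Simulations}
\label{sims}

We use the lengths $a\ll b\ll R\ll d$ given by
\[
J=\lfloor d^{1/15}\rfloor,\quad a=\lceil d/J^3\rceil,\quad b=6Ja,\quad R=Jb.
\]
For each \emph{shift} $j=0,\ldots,J-1$, the $j$th \emph{grid} consists of the detectors with some coordinate in $[jb,(j+1)b)$ modulo $R$. A detector lies in at most three grids. The \emph{rim} consists of the detectors with $x\le b$ or $x\ge d-b$. The $j$th \emph{wall} is the union of the $j$th grid and the rim.

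Removing a wall leaves at most $m=O(J^3)$ boxes, called \emph{blocks}. They have sides at most $R$ and are more than $b$ apart. The faults in a region are the outcomes of the locations attached to it.

Fix a shift and the faults in its wall. Let $E^\circ$ be the error produced by these faults alone. Let $M^\circ$ be a minimum weight join of $\partial E^\circ$, chosen by a fixed rule. It serves as a reference correction.

Now consider one block, and let $D$ be the error produced by its faults alone. Let $U_r$ be the box of detectors within distance $r$ of the block. For $h=1,\ldots,J$, put $U=U_{(J+h)a}$. Among the detectors at distance between $(J+h-1)a$ and $(J+h)a$ from the block, fix a maximal set with pairwise distances at least $a$. Its members are the \emph{portals} of $U$. There are at most $k=O((R/a)^2)=O(J^4)$ of them. For an even set $T$ of portals, define
\begin{equation}
F_h(T)=\tau_U\bigl(\partial(M^\circ_U+D)+T\bigr). \label{F}
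\end{equation}
Here $\tau_U$ allows only edges inside $U$, and $M^\circ_U$ is the part of $M^\circ$ inside $U$.

The \emph{summary} of the block is the list of all $F_h(T)$ with $1\le h\le J$ and $|T|\le\kappa$. The cutoff $\kappa$ is set in Eq.~\eqref{params}. A summary depends only on the faults in the wall and in that block.

Let $\pi_{ji}(\omega)$ be the probability that resampling block $i$ of shift $j$ leaves its summary unchanged, and let $\pi_j=\prod_i\pi_{ji}$. We assign each configuration to one shift, its \emph{owner}. To do so, we estimate every $\pi_{ji}(\omega)$ by the observed frequency in $N$ fresh samples. The owner is the first shift with the smallest estimated product. The number $N$ is set in Section~\ref{verify}.

One \emph{trial} starts with $Z=0$ and does the following for every shift $j$.
\begin{enumerate}
\item Sample the faults in the wall.
\item Sample the faults in each block $N$ times, and group these samples by their summaries.
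\item For every choice of one nonempty group per block, take a uniformly random member of each chosen group. Together with the wall, these form a configuration. Decode it and determine its owner, using fresh randomness. If decoding fails and the owner is $j$, add $\prod_i(n_i/N)$ to $Z$, where $n_i$ are the sizes of the chosen groups.
\end{enumerate}
The output is the mean of $Z$ over independent trials.

Given the samples, the expected contribution of shift $j$ is an average over all ways of taking one sample per block. Each such combination has the true distribution. The contribution therefore has mean $\Pr(\text{failure, owner}=j)$, and $\Ex Z=p_L$. This is true at every error rate. Equation~\eqref{pc} is needed only to bound the number of trials.

\section{The logical gap}
\label{gap}

The results of this Section do not use Eq.~\eqref{pc}. The first says that the influence of a region on $\Delta$ is bounded by its diameter, whatever its volume.

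\begin{lemma}\label{lip}
Let $X$ be a set of vertices, any two of which are joined by a path of weight at most $h$. If $\partial E+\partial E'\subseteq X$, then $|\Delta(E)-\Delta(E')|\le2h$.
\end{lemma}

\begin{proof}
Let $M$ and $M'$ be minimum weight joins of $\partial E+\{s,t\}$ and $\partial E'$. Contract $X$ to a point. The boundary of $M+M'$ is then the image of $\{s,t\}$, so $M+M'$ contains a path from the image of $s$ to that of $t$. In the original graph, its edges form a set $P\subseteq M+M'$ with $\partial P=\{s,t\}+\{u\}+\{v\}$ for some $u,v\in X$.

Each edge of $P$ lies in exactly one of $M$ and $M'$. Adding $P$ to both therefore preserves their total weight. Next add to both a path from $u$ to $v$ of weight at most $h$. We obtain joins of $\partial E$ and $\partial E'+\{s,t\}$, so
\[
\tau(\partial E)+\tau(\partial E'+\{s,t\})\le w(M)+w(M')+2h.
\]
This is $\Delta(E')\le\Delta(E)+2h$. The reverse bound follows by symmetry.
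\end{proof}

For a block, take $X=U_2$. For each half of the rim, take its terminal and the detectors within $b+2$ of that boundary. Any change to the faults in one block, or in the rim, thus changes $\Delta$ by at most
\begin{equation}
h_0=8W(R+4). \label{h0}
\end{equation}

The second result says that near failures are not much more likely than failures. We need the following packing theorem \cite{EJ,Seymour}. In a connected graph with nonnegative integer weights and an even vertex set $S$, there is a list of $2\tau(S)$ cuts, with repetition allowed, such that each side of each cut contains an odd number of vertices of $S$, and each edge $e$ lies in at most $2w_e$ of the cuts.

\begin{lemma}\label{repair}
Let $n$ be one more than the number of axis edges, and let $G(h)=2(n/\mu)^{9h}$. For all $h\ge0$,
\[
\Pr(\Delta\le h)\le G(h)\,p_L .
\]
Moreover, $p_L\ge\mu^d/4$.
\end{lemma}

\begin{proof}
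Suppose $\Delta(E)>0$. We first find at most $3\Delta$ edges whose addition to $E$ makes the gap nonpositive. Let $M$ be a minimum weight join of $\partial E+\{s,t\}$. Identify $s$ with $t$. In the resulting graph, the least weight of a join of $\partial M$ is $w(M)-\Delta$.

Apply the packing theorem there. Let $n_e$ be the number of listed cuts containing $e$. Let $m_c$ be the number of edges of $M$ in cut $c$, which is odd. Counting incidences in two ways gives
\begin{equation}
\sum_{e\in M}(2w_e-n_e)+\sum_c(m_c-1)=2\Delta. \label{slack}
\end{equation}
Let $B$ consist of the edges of $M$ that have $n_e<2w_e$ or lie in a cut with $m_c\ge3$. For such cuts, $m_c\le\frac32(m_c-1)$. Equation~\eqref{slack} therefore gives $|B|\le3\Delta$.

Put $M'=M\setminus B$. Exactly $2w(M')$ of the listed cuts meet $M'$, each in one edge. Any edge set with the same boundary as $M'$, after identifying $s$ with $t$, must also meet all of them. Its weight is thus at least $w(M')$. In the original graph $\partial M'=\partial(E+B)+\{s,t\}$, so $\Delta(E+B)\le0$.

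Every edge has the same boundary as a path of at most three axis edges. A configuration with $\Delta\le h$ can therefore be mapped to one with $\Delta\le0$ by toggling at most $9h$ of the locations belonging to axis edges. Each toggle multiplies the probability by at least $\mu$, and each image has at most $n^{9h}$ preimages. Since $\Pr(\Delta\le0)\le2p_L$, the first claim follows.

Toggling the $d$ edges of a straight path from $s$ to $t$ is an involution that reverses the sign of $\Delta$. Hence $\Pr(\Delta\le0)\ge\mu^d\Pr(\Delta\ge0)$, which gives the second claim.
\end{proof}

If $\epsilon<\mu^d$, then $O(\epsilon^{-3})$ runs of direct simulation already prove Theorem~\ref{main}. Direct simulation also suffices when $d$ is below any fixed constant. From now on, $\epsilon\ge\mu^d$ and $d$ is large.

\section{Block summaries}
\label{summ}

Choose an integer $\ell=O(\ln d)$ with $Cd^3\rho^\ell/(1-\rho)\le1/e$. For large $d$ we have $Ja\ge2\ell+2$. Set
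\begin{align}
q&=\lceil\lambda Wd+2d\ln(1/\mu)+\ln(3200J/\epsilon)\rceil,\nonumber\\
L&=52q(6\ell)^3,\nonumber\\
\kappa&=\lceil L/(Ja)\rceil,\qquad \delta=16WL/J. \label{params}
\end{align}
Then $L=\Ot(\Gamma d)$, $\kappa=\Ot(\Gamma J^2)$ and $\delta=\Ot(\Gamma^2d/J)$.

Call $\omega$ \emph{wild} if there are $q$ or more edge-disjoint strands, each with at least $\ell$ edges, whose union $P$ satisfies
\begin{equation}
w(P)-2w(P\cap\bar E)\le Wd. \label{wild}
\end{equation}

\begin{lemma}\label{rare}
$\Pr(\text{wild})\le\epsilon p_L^2/(100J)$.
\end{lemma}

\begin{proof}
Fix $P$. The exponential of $-\lambda$ times the left side of Eq.~\eqref{wild} is
\[
\prod_{e\in P}e^{-\lambda w_e}\bigl[1+(e^{2\lambda w_e}-1)\mathbf{1}_{e\in\bar E}\bigr].
\]
Expanding the product and using Eq.~\eqref{local} bounds its mean by $\prod_{e\in P}\beta_e$. By Markov's inequality, Eq.~\eqref{wild} holds with probability at most $e^{\lambda Wd}\prod_{e\in P}\beta_e$.

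The sum of $\prod\beta_e$ over strands with at least $\ell$ edges is at most $1/e$. Summing over families of $r\ge q$ strands gives
\[
\Pr(\text{wild})\le e^{\lambda Wd}\sum_{r\ge q}e^{-r}\le2e^{\lambda Wd-q}.
\]
Now use the value of $q$ and $p_L\ge\mu^d/4$.
\end{proof}

Fix a shift. The \emph{level} of an edge, relative to a block, is the larger of the distances from the block to its endpoints. The edges with level in $(Ja,2Ja]$ form the \emph{shell} of the block. The boxes $U_{2Ja}$ of different blocks are disjoint, and all are more than $4Ja$ from the terminals.

\begin{lemma}\label{close}
Suppose $\omega$ is not wild, and let $S$ be $\partial E$ or $\partial E+\{s,t\}$. Then $S$ has a minimum weight join $M$ such that at most $L$ edges of $M+M^\circ$ lie in shells.
\end{lemma}

\begin{proof}
Among minimum weight joins of $S$, choose $M$ to minimize the size of $Q=M+M^\circ$. Then $Q$ contains no cycle. Adding such a cycle to both $M$ and $M^\circ$ would preserve their total weight, so both would remain optimal, and $M$ could be moved closer to $M^\circ$. Also, $\partial Q$ contains only terminals and detectors within distance two of a block.

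Suppose more than $L$ edges of $Q$ lie in shells. Their outer endpoints include more than $L/26$ detectors. Greedily choose $2q$ of these with pairwise distances at least $3\ell$. From each, follow $Q$ until first reaching distance $\ell$. This is possible because $Q$ has no cycles and has even degree throughout the ball of radius $\ell$. We obtain $2q$ disjoint paths. Their endpoints are at least $\ell$ from one another and from the terminals.

Adding one of these paths to $M$ and to $M^\circ$ changes the two weights by opposite amounts. So for one of the two joins, there are $q$ paths whose addition does not increase its weight. Let $T$ be their $2q$ endpoints. Let $E^*$ be $E$ or $E^\circ$, according to which join this is. A straight path shows that $\tau(\partial E+\{s,t\})\le\tau(\partial E)+Wd$. In every case we therefore obtain an edge set $\widetilde M$ with
\[
w(\widetilde M)\le\tau(\partial E^*)+Wd,
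\]
for which $\partial(\widetilde M+E^*)$ is $T$ or $T+\{s,t\}$.

Split $\widetilde M+E^*$ into a forest $P$ and a disjoint set $O$ with $\partial O=\emptyset$. Then
\[
w(\widetilde M)=w(E^*+O)+w(P)-2w(P\cap E^*).
\]
Since $w(E^*+O)\ge\tau(\partial E^*)$ and $E^*\subseteq\bar E$, the forest satisfies Eq.~\eqref{wild}.

Decompose $P$ into edge-disjoint paths pairing its odd vertices, and cut these paths at any terminals. Each piece is a strand between distinct vertices of $T\cup\{s,t\}$, so it has at least $\ell$ edges. Every vertex of $T$ is an end of some piece, so there are at least $q$ pieces. Thus $\omega$ is wild, a contradiction.
\end{proof}

\begin{lemma}\label{transfer}
Suppose $\omega$ and $\omega'$ agree on a wall and have the same summaries in all its blocks. If neither is wild, then $|\Delta(\omega)-\Delta(\omega')|\le\delta$.
\end{lemma}

\begin{proof}
Take either choice of $S$ for $\omega$, with $M$ as in Lemma~\ref{close} and $Q=M+M^\circ$. We turn $M$ into a join of the corresponding set for $\omega'$.

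Consider a block with $L_i$ edges of $Q$ in its shell, and with errors $D$ and $D'$ in the two configurations. For some $h$, at most $L_i/J$ of these edges have level in $((J+h-1)a,(J+h)a]$. For some level $r+1$ in that range, at most $L_i/(Ja)$ have level $r+1$. Put $U=U_{(J+h)a}$. Write $M_U$ and $Q_U$ for the parts of $M$ and $Q$ inside $U$, and $Q_r$ for the part of $Q$ inside $U_r$.

Within $U$, the sets $\partial Q$ and $\partial D$ agree. Hence $T_0=\partial Q_r+\partial D$ consists of detectors at distance $r$ from the block that meet an edge of $Q$ of level $r+1$. In particular, $|T_0|\le L_i/(Ja)$. Connect each of them to a portal by at most $3a$ axis edges inside $U$. Let $H$ be the sum of these paths. Then $T=T_0+\partial H$ is an even set of at most $\kappa$ portals.

The set $Y=Q_U+Q_r+H$ lies inside $U$ and has at most $4L_i/J$ edges. Also $M_U+Y=M^\circ_U+Q_r+H$, so
\[
\partial(M_U+Y)=\partial(M^\circ_U+D)+T .
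\]
It follows that $F_h(T)\le w(M_U)+w(Y)$. The summaries agree, so there is an edge set $M'_U$ inside $U$ of weight $F_h(T)$ with boundary $\partial(M^\circ_U+D')+T$.

Replace $M_U$ by $M'_U+Y$. This changes $\partial M$ by $\partial(D+D')$, and increases the weight by at most $2w(Y)\le8WL_i/J$. Doing so in every block gives the required join, at an extra cost of at most $8WL/J=\delta/2$. By symmetry, each of the two terms of $\Delta$ differs by at most $\delta/2$ between $\omega$ and $\omega'$.
\end{proof}

A summary is a long list, but it can take relatively few values. The reason is that its entries are valuations of Pfaffians of one small matrix, a source of structure studied in Ref.~\cite{DW}. We count patterns of valuations by the linear algebra method used for zero patterns in Ref.~\cite{RBG}. Related bounds over valued fields appear in Ref.~\cite{BP}.

\begin{lemma}\label{count}
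For given faults in the wall, the summary of a block takes at most $K$ values, where $\ln K=\Ot(\Gamma J^{11})$.
\end{lemma}

\begin{proof}
Fix $h$. Write Eq.~\eqref{F} as $\tau_U(S+T)$, where the even set $S$ depends on the faults. All such weights lie between $0$ and an integer $n=O(Wd^3)$.

Let $A$ be a skew-symmetric matrix indexed by the disjoint union of $S$ and the portals. Above the diagonal, put $A_{uv}=\xi_{uv}z^{c(u,v)}$. Here $c$ is the weighted distance inside $U$, and $z$ and the $\xi_{uv}$ are independent indeterminates. Let $\val$ denote the order of vanishing at $z=0$. A minimum weight join has the weight of a minimum perfect matching in the metric $c$ \cite{EJ}. Different matchings give different monomials in the $\xi_{uv}$, so
\[
\val\Pf A[S\sqcup T]=\tau_U(S+T).
\]
Let $B$ be the Schur complement of the invertible submatrix $A[S]$. It is a skew-symmetric matrix on the portals, and $\Pf A[S\sqcup T]=\Pf A[S]\Pf B[T]$. Thus
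\[
f(T):=\tau_U(S+T)-\tau_U(S)=\val\Pf B[T].
\]

Suppose distinct vectors $f_1,\ldots,f_r$ arise in this way, from matrices $B_1,\ldots,B_r$ over a common field. Their coordinates are indexed by the even sets $T$ of at most $\kappa$ portals, of which there are at most $(k+1)^\kappa$. For a variable skew-symmetric matrix $X$, define
\[
P_\alpha(X)=\prod_T(\Pf X[T])^{2(n-f_\alpha(T))}.
\]
These are polynomials in at most $k^2$ variables, of degree at most $2n\kappa(k+1)^\kappa$. Moreover,
\begin{align*}
\val P_\alpha(B_\gamma)={}&\|f_\alpha-f_\gamma\|^2-\|f_\alpha\|^2\\
&-\|f_\gamma\|^2+2n\sum_Tf_\gamma(T).
\end{align*}
The last three terms each depend on only one of $\alpha$ and $\gamma$. In the expansion of $\det[P_\alpha(B_\gamma)]$, the identity permutation therefore has strictly smaller valuation than any other. The determinant is nonzero, so the $P_\alpha$ are linearly independent. Hence
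\[
r\le[2n\kappa(k+1)^\kappa+1]^{k^2}.
\]
Allowing for the $n+1$ values of $\tau_U(S)$ and the $J$ values of $h$ gives
\[
\ln K=O\bigl(Jk^2(\kappa\ln(k+1)+\ln n)\bigr)=\Ot(\Gamma J^{11}).\qedhere
\]
\end{proof}

\section{Verification}
\label{verify}

We now prove Theorem~\ref{main}. With $h_0$ from Eq.~\eqref{h0} and $G$ from Lemma~\ref{repair}, put
\begin{align*}
N_0&=100JmK\,G(h_0)/\epsilon,\\
N&=\lceil8N_0\ln(200Jm/\epsilon)\rceil,\\
u&=(3/J)\ln[400/(\epsilon\mu^d)],\\
\Theta&=4^m[1+e^uG(\delta+h_0)].
\end{align*}
Call $\omega$ \emph{regular} for shift $j$ if $\pi_j\le\Theta p_L$ and $\pi_{ji}\ge1/N$ for all $i$. This depends only on the faults in that wall and the summaries of its blocks.

\begin{lemma}\label{regular}
The probability that $\Delta\le0$ and $\omega$ is not regular for its owner is at most $\epsilon p_L/16$.
\end{lemma}

\begin{proof}
We discard five events, and write $\eta=\epsilon p_L/100$.

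First, discard wild configurations. By Lemma~\ref{rare}, they have probability at most $\eta$.

Second, discard configurations in which $\Pr(\text{wild}\mid\text{wall }j)>p_L$ for some $j$. By Lemma~\ref{rare} and Markov's inequality, they have probability at most $\eta$.

Third, discard configurations with $\Delta\le0$ and some $\pi_{ji}<1/N_0$. For one block, consider the event that some choice of its faults gives $\Delta\le0$. This event depends only on the faults outside the block. It implies $\Delta\le h_0$, so its probability is at most $G(h_0)p_L$. Given the faults outside the block, Lemma~\ref{count} shows that $\pi_{ji}<1/N_0$ with probability at most $K/N_0$. Summing over the at most $Jm$ blocks gives at most $\eta$.

Fourth, let $\mathcal{A}$ be the event that some choice of the faults in the rim gives $\Delta\le\delta$. It is implied by $\Delta\le\delta$ and implies $\Delta\le\delta+h_0$. The function $g_j=\Pr(\mathcal{A}\mid\text{wall }j)$ thus has mean at most $G(\delta+h_0)p_L$. Since $\mathcal{A}$ does not depend on the rim, $g_j$ depends only on grid $j$. Discard configurations in which
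\[
g_j>e^uG(\delta+h_0)p_L\quad\text{for every }j.
\]
For each $j$, this inequality has probability at most $e^{-u}$. Finner's inequality \cite{Finner} states that if events $\mathcal{B}_j$ are determined by independent variables, and each variable enters at most three of them, then $\Pr(\bigcap_j\mathcal{B}_j)\le\prod_j\Pr(\mathcal{B}_j)^{1/3}$. The discarded probability is therefore at most $e^{-uJ/3}\le\eta$.

Fifth, for a remaining configuration with $\Delta\le0$, discard the event that some estimate of a $\pi_{ji}$, made when choosing the owner, is off by more than a factor of two. By the Chernoff bound, its conditional probability is at most $2Jme^{-N/(8N_0)}\le\epsilon/100$. This contributes at most $2\eta$.

The total discarded is at most $6\eta<\epsilon p_L/16$. Suppose $\Delta(\omega)\le0$ and none of these events occurs. By Lemma~\ref{transfer}, every configuration with the same $j$th wall and summaries as $\omega$ is wild or has $\Delta\le\delta$. Hence $\pi_j\le p_L+g_j$ for every $j$. For at least one $j$, this is at most $4^{-m}\Theta p_L$. The estimated products are accurate to a factor of $2^m$, so the owner has $\pi_j\le\Theta p_L$. All $\pi_{ji}$ are at least $1/N_0\ge1/N$, so $\omega$ is regular for its owner.
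\end{proof}

Write $Z=Z'+Z''$, where $Z'$ collects the terms whose configuration is regular for the shift that generated it. By Lemma~\ref{regular}, $\Ex Z''\le\epsilon p_L/16$.

To bound the variance of $Z'$, condition on one wall and consider a regular list $\sigma$ of summaries. Let $Z_\sigma$ be its term, which is zero if one of its groups is empty. The group sizes $n_i$ are independent binomial variables, and
\[
\Ex(n_i/N)^2\le\pi_{ji}^2+\pi_{ji}/N\le2\pi_{ji}^2 .
\]
Given nonzero group sizes, the chosen members are independent samples of the blocks conditioned on $\sigma$. The probability $\phi$ that their term is added thus does not depend on the sizes. It follows that $\Ex Z_\sigma=\pi_j\phi$ and
\[
\Ex Z_\sigma^2\le2^m\pi_j^2\phi\le2^m\Theta p_L\,\Ex Z_\sigma .
\]
There are at most $JK^m$ terms. The Cauchy--Schwarz inequality and $\Ex Z'\le p_L$ now give
\begin{equation}
\Ex Z'^2\le J(2K)^m\Theta\,p_L^2 .
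\end{equation}

Run $\lceil32J(2K)^m\Theta/\epsilon^2\rceil$ trials. By Chebyshev's inequality, the mean of $Z'$ is within $\epsilon p_L/2$ of $\Ex Z'$ with probability at least $7/8$. By Markov's inequality, the mean of $Z''$ is at most $\epsilon p_L/2$ with probability at least $7/8$. Since $(1-\epsilon/16)p_L\le\Ex Z'\le p_L$, the output is within $\epsilon p_L$ of $p_L$ with probability at least $3/4$.

Finally, we count the work. A trial computes $O(J^2mNK^m)$ summaries, each by solving at most $J(k+1)^\kappa$ matching problems. We have
\begin{align*}
m\ln(2K)&=\Ot(\Gamma J^{14}),\\
u+\ln G(\delta+h_0)&=\Ot(\Gamma^3d/J).
\end{align*}
Both are $\Ot(\Gamma^3d^{14/15})$, as are $\kappa\ln(k+1)$ and $\ln(\epsilon N)$. This proves Theorem~\ref{main}.

\section{Extreme asymmetry}
\label{asym}

Theorem~\ref{main} remains subexponential for $\Gamma\le d^\alpha$ with any fixed $\alpha<1/45$. We show that on this same family, a polynomial time guarantee is out of reach. Earlier hardness results for site-dependent noise \cite{FM} concern the act of decoding. Here decoding is easy, and it is the failure probability that is hard to find.

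\begin{theorem}\label{hard}
Fix $\alpha>0$. It is NP-hard to estimate $p_L$ to relative error $1/2$ for models with $\Gamma\le d^\alpha$ that satisfy Eq.~\eqref{pc} with $\lambda=3$, $\rho=1/2$ and an absolute constant $C$. This holds even if there are only axis edges, flipped independently.
\end{theorem}

\begin{proof}
Symbols introduced in this proof are local to it. We reduce from Set Cover \cite{Karp}, with elements $1,\ldots,\nu$, nonempty sets $1,\ldots,m$, and budget $k<m$. The construction resembles the known reduction of Set Cover to finding a path with few labels \cite{Labels}.

\emph{The core.} Take vertices $c_0,\ldots,c_m$. For each element $i$ of set $j$, add a \emph{branch} $c_{j-1},u_{ji},v_{ji},c_j$ with edge lengths $m,1,m$. Let $\tau_0$ be the join cost in this graph. Partition $c_0$, $c_m$ and the branch vertices into the groups
\[
\{c_0\}\cup\{u_{j1}\}_j,\quad \{v_{ji}\}_j\cup\{u_{j,i+1}\}_j,\quad \{v_{j\nu}\}_j\cup\{c_m\},
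\]
where $1\le i<\nu$. Put a \emph{link} between every two vertices of a group. Links are not available to $\tau_0$. For a set $F$ of links, define
\[
\Delta_0(F)=\tau_0(\partial F+\{c_0,c_m\})-\tau_0(\partial F).
\]

This is a sum of $m$ contributions, one from the branches between each $c_{j-1}$ and $c_j$. On a branch, exactly two edge sets give the required parities at $u_{ji}$ and $v_{ji}$, and they are complements. Their lengths differ by $2m+1$, $1$ or $2m-1$ when $\partial F$ contains zero, one or both of these vertices, respectively. Switching between them changes the parity at both ends of the branch. The magnitude of contribution $j$ is therefore the smallest of these differences among its branches.

Put $\Delta_*=-m(2m+1)+2k$. Given a cover of size at most $k$, choose for each element $i$ a set $j$ of the cover containing it. There are $\nu+1$ links whose boundary consists of $c_0$, $c_m$ and the chosen pairs $u_{ji},v_{ji}$. Every contribution is then negative, and $\Delta_0\le\Delta_*$.

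Conversely, suppose $\Delta_0(F)<\Delta_*+2$. Every contribution must be less than $-1$. So each branch has both or neither of its inner vertices in $\partial F$, and the sign of the first contribution forces $c_0\in\partial F$. The set $\partial F$ meets each group evenly. By induction on $i$, each element therefore has an odd number of branches with both inner vertices in $\partial F$. The sets containing such branches form a cover, and $\Delta_0$ is $-m(2m+1)$ plus twice its size. That size is at most $k$.

\emph{The lattice.} Number the vertices of the core $1,\ldots,N$, starting with $c_0$ and ending with $c_m$. In an $N\times N\times2$ box, represent vertex $i$ by a tree. It consists of row $i$ of the lower layer (running along $x$), column $i$ of the upper layer, and the edge joining them. Any two trees are joined by two edges between the layers. Use one for a branch edge and the other for a link, where these are needed.

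Give the tree edges weight one. There are fewer than $A=2N^2$ of them. Give each branch edge $A$ times its length. Extend row $1$ to $s$ and row $N$ to $t$ by straight \emph{channels} of $n_1$ and $n_2$ edges of weight one, with
\[
n_2-n_1=-A(\Delta_*+1),\qquad d=n_1+n_2+N-1.
\]
Call tree, branch and channel edges \emph{light}. Let $W_0$ be the total weight of the tree and branch edges. All other edges, including links, get weight $W=W_0+2$.

The links and the left channel are \emph{noisy}, with $p_e=2^{-9w_e}$. All other edges are \emph{quiet}, with $p_e=\mu\le2^{-9W}$. For $\lambda=3$, every $\beta_e$ is below $1/10$. A strand has at most five continuations at each step, so Eq.~\eqref{pc} holds with $\rho=1/2$.

Suppose that only noisy edges are flipped. Then $\partial E$ lies in the light graph, and minimum weight joins use only light edges. Indeed, a path of $r$ other edges between vertices of the light graph weighs $rW>W_0+r$, and some light path between them weighs at most $W_0+r$.

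Let $F$ be the set of flipped links, and $y$ the number of unflipped edges in the left channel. Channel edges are bridges of the light graph, and tree edges add less than $A$ to each join. Hence
\[
|\Delta-A\Delta_0(F)-(n_2-n_1)-2y|<A .
\]
If a small cover exists, flipping its $\nu+1$ links and the whole left channel gives $\Delta<0$. If none exists, then $\Delta>2y$ always.

\emph{The probabilities.} Let $n$ be the number of edges. Take for $\mu$ the largest power of two with
\[
n\mu(512d)^W\le2^{-9W(\nu+1)-5},
\]
and put $p_*=2^{-9n_1-9W(\nu+1)}$. If a small cover exists, the single failing configuration above shows that $p_L\ge p_*/2$.

Otherwise, failure requires some number $r\ge1$ of quiet flips. Each changes $\Delta$ by at most $2W$, so failure also requires $y<Wr$. Therefore
\[
p_L\le\sum_{r\ge1}(n\mu)^r\,d^{Wr}\,2^{-9(n_1-Wr)}\le p_*/16 .
\]
An estimate with relative error $1/2$ distinguishes the two cases. Finally, $\Gamma=O(W(\nu+\ln d))$, and $W$ does not depend on $d$. We can thus ensure $\Gamma\le d^\alpha$ by lengthening both channels, with $d$ polynomial in the size of the instance.
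\end{proof}

Under the randomized exponential time hypothesis, this polynomial reduction implies that time $\exp(d^c)$ is necessary for some $c>0$. The hard instances vary from site to site, and their quiet edges fail less often than the weights suggest. Theorem~\ref{hard} does not rule out a faster method for one fixed error model per gate type.

\section{Conclusion}
\label{conc}

We have shown that the logical error rate of matching can be estimated with guaranteed relative accuracy in subexponential time, throughout the region where path counting proves a threshold. No symmetry of the CNOT error model is needed, and there is no extrapolation in $d$. When weights and logarithms of error rates may grow as a small power of $d$, a stretched exponential running time is both sufficient and, under a standard hypothesis, necessary.

We have not tried to optimize the exponent $14/15$. Equation~\eqref{pc} enters the proof only through Lemma~\ref{rare}, whose role is to keep the optimal correction close to the reference correction inside the walls. Another proof of that closeness would carry the guarantee nearer to threshold. It also remains open whether polynomial time is possible for translation-invariant error models over the whole range of Eq.~\eqref{pc}.

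\end{document}
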